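\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the value and the lifetime of the entropic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact small-cell limit of the Kolmogorov-Sinai-Tsallis entropy, in any dimension, as an average on the invariant distribution. We then let the time $N$ and the resolution $l$ grow together, at any relative rate, and find all the indices $q>0$ that make the entropy increase linearly. For the Manneville map with $1<z<2$ these are $q=1$ and, only while $N\ll l^{z-1}$, every $q\geq(z+1)/(z-1)$. An explicit scaling function describes the end of the latter regime. For smooth volume-preserving maps of the torus with positive Kolmogorov-Sinai entropy, the only index is $q=1$.
\end{abstract}

\maketitle

Can a system with long memory be described by thermodynamics? Zaslavsky \cite{zaslavsky} raised this question for Hamiltonian systems whose trajectories stick to islands of stability. Yang and Grigolini \cite{YG}, following Ref.~\cite{TPZ}, proposed that it can, if the Gibbs entropy is replaced by that of Tsallis \cite{tsallis}, with an index that changes in time. In this paper we determine which indices actually occur, and for how long.

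Let a map $\Phi$ of $[0,1)^d$ preserve the probability $d\mu=\rho(x)dx$. Divide the phase space into cubic cells of side $1/l$, and let $\omega_n$ label the cell containing $\Phi^n(x)$. The Kolmogorov-Sinai-Tsallis (KST) entropy is
\begin{equation}
H_q(N,l)=\frac{1-Z_q(N,l)}{q-1},\qquad
Z_q(N,l)=\sum_{\omega_0\ldots\omega_N}p(\omega_0\ldots\omega_N)^q,
\label{kst}
\end{equation}
and $H_1$ is the Shannon entropy of the words $\omega_0\ldots\omega_N$. For $d=1$, Ref.~\cite{YG} replaces the fixed cells by a cell travelling with the trajectory, as in Ref.~\cite{PS}, and obtains
\begin{equation}
Z_q(N,l)\approx(2/l)^{q-1}\int\rho(x)^q\,\delta_N(x)^{1-q}dx,
\qquad \delta_n=|(\Phi^n)'|.
\label{yg}
\end{equation}
For the Manneville map \cite{manneville},
\begin{equation}
\Phi(x)=x+x^z\pmod 1,\qquad 1<z<2,
\label{map}
\end{equation}
it is argued there that the entropy grows linearly for $q=2-1/z$ up to the mean laminar time, and that the index then relaxes to $1$. A similar history is predicted for Hamiltonian systems.

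Later papers \cite{MFG,IG} adopted Eq.~(\ref{yg}) and argued that at equilibrium the Manneville map admits only $q=1$, in line with Gaspard and Wang \cite{GW}. In Ref.~\cite{IG} the value $2-1/z$ was observed numerically for a different quantity, a generalized Lyapunov coefficient averaged on an off-equilibrium ensemble. The rigorous theory of generalized dynamical entropies \cite{TV,falniowski} sends $N\to\infty$ at a fixed partition, and so cannot see a transient. Van Beijeren \cite{beijeren} stressed, for non-chaotic systems, that Tsallis-type entropies depend on the coarse graining. The closest exact result known to us for small cells is due to Yano \cite{yano}. He treated one time step, $q=1$ and piecewise linear maps, and found by equidistribution that the entropy produced generally exceeds the Lyapunov exponent.

For $q>1$ the entropy is bounded by $1/(q-1)$. A linear regime can then only be a transient, with a slope that depends on $l$, so we need a definition free of normalization. Let
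\begin{equation}
S_q(N,l)=H_q(N,l)-H_q(0,l)
\end{equation}
be the entropy produced in $N$ steps. It is nondecreasing in $N$. Choose any sequence of resolutions $l_N\to\infty$, however slow or fast. We call $q>0$ an \emph{entropic index} along this sequence if
\begin{equation}
\lim_{N\to\infty}\frac{S_q(\lfloor\lambda N\rfloor,l_N)}{S_q(N,l_N)}=\lambda
\qquad\text{for every }0<\lambda<1 .
\label{index}
\end{equation}
In words, the graph of the entropy on $[0,N]$, once rescaled, becomes a straight line.

We prove three results.

(I) Equation (\ref{yg}) is to be replaced by the exact limit of Eq.~(\ref{exact}) below, which becomes Eq.~(\ref{oned}) when $d=1$.

(II) \emph{For the Manneville map, $q$ is an entropic index if and only if either $q=1$, or}
\begin{equation}
q\geq Q\equiv\frac{z+1}{z-1}\qquad\text{\emph{and}}\qquad \frac{N}{l_N^{\,z-1}}\to0 .
\label{main}
\end{equation}

(III) \emph{For a $C^2$ volume-preserving diffeomorphism of the torus with Kolmogorov-Sinai (KS) entropy $h>0$, the value $q=1$ is an entropic index along every sequence $l_N\to\infty$, and no other value is an index along any.}

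Throughout, we assume that $\Phi$ is $C^1$, with nonzero Jacobian, on an open set of full Lebesgue measure. The same then holds for all its iterates. The letters $C$ and $\kappa$ denote positive constants independent of $N$ and $l$. The sign $\sim$ means that a ratio tends to $1$, and $w_+=\max(w,0)$.

Let us begin with the shape of the set $\mathcal C_N(x)$ of the points that produce the same word as $x$. For now $N$ is fixed. With $Y_N(x)=l^d\mu(\mathcal C_N(x))$ we have
\begin{equation}
l^{d(q-1)}Z_q(N,l)=\int Y_N^{q-1}d\mu,\qquad
S_1(N,l)=\int(\ln Y_0-\ln Y_N)\,d\mu .
\label{moments}
\end{equation}
Let $A_n(x)=D\Phi^n(x)$. Let $\theta^l_n(x)\in[0,1)^d$ be the fractional part of $l\Phi^n(x)$, namely the position of the trajectory within its cell. For $\theta=(\theta_0,\ldots,\theta_N)$ define
\begin{equation}
V_N(x,\theta)=\operatorname{vol}\{u\in\mathbb R^d:\ \theta_n+A_n(x)u\in[0,1)^d\ \text{ for }0\leq n\leq N\}.
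\end{equation}
Since $A_0$ is the identity, $V_N\leq1$. We claim that for almost every $x$
\begin{equation}
Y_N(x)-\rho(x)V_N(x,\theta^l(x))\to0\qquad(l\to\infty).
\label{local}
\end{equation}
Indeed, $Y_N(x)$ is the integral of $\rho(x+u/l)$ over the $u\in[-1,1]^d$ for which
\[
\theta_n^l+l[\Phi^n(x+u/l)-\Phi^n(x)]\in[0,1)^d,\qquad 0\leq n\leq N.
\]
At a Lebesgue point, $\rho(x+u/l)\to\rho(x)$ in $L^1(du)$. The second term of the last expression tends to $A_nu$ uniformly in $u$. No row of $A_n$ vanishes. Hence the $u\in[-1,1]^d$ for which a coordinate of $\theta_n+A_nu$ lies within $\eta$ of $0$ or $1$ have volume $O(\eta)$, uniformly in $\theta$. This proves Eq.~(\ref{local}). It also shows that $V_N$ is continuous in $\theta$ on the closed unit cube.

To integrate Eq.~(\ref{local}) we need two bounds. First, suppose that $\rho\in L^p$ for some $p>1$. The function $Y_0$ is the cell average of $\rho$, so it tends to $\rho$ in $L^p$. Moreover $Y_N\leq Y_0$, and
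\[
\int_{Y_0>t}Y_0^{p-1}d\mu=\int_{Y_0>t}Y_0^p\,dx .
\]
Therefore $Y_N^{q-1}$, for $1<q\leq p$, and $(\ln Y_N)_+$ are uniformly integrable as $l\to\infty$.

Second, suppose that $\Phi$ is Lipschitz as a map of the torus. The image of a cell then meets at most $K$ cells, where $K\geq2$ is independent of $l$. There are at most $l^dK^N$ words, and so $\mu(Y_N<t)\leq K^Nt$. Therefore $Y_N^{q-1}$, for $0<q<1$, and $(-\ln Y_N)_+$ are uniformly integrable.

It remains to find the distribution of $\theta^l$. We call the map \emph{non-resonant} if, for all $k_0,\ldots,k_N\in\mathbb Z^d$ not all zero, the function $g=\sum_nk_n\cdot\Phi^n$ has nonzero gradient almost everywhere. In that case $g$ sends any measure $f\,dx$, $f\in L^1$, to an absolutely continuous measure on the line. The Riemann-Lebesgue lemma gives $\int f e^{2\pi i lg}dx\to0$. By Weyl's criterion,
\[
\int G(x,\theta^l(x))\,d\mu\to\int\langle G(x,\theta)\rangle\,d\mu,
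\]
where $\langle\cdot\rangle$ is the average over $\theta$ uniformly distributed in the unit cube. This holds first for $G=f(x)G_0(\theta)$ with $G_0$ continuous. It then holds, by approximation, for every bounded $G$ that is measurable in $x$ and continuous in $\theta$.

Together with Eq.~(\ref{local}), this shows that $Y_N$ converges in distribution to $\rho(x)V_N(x,\theta)$. Equation (\ref{moments}) and uniform integrability now give result (I). \emph{Let $\Phi$ be non-resonant, $\rho\in L^p$ with $p>1$, and $0<q\leq p$. If $q\leq1$, assume also that $\Phi$ is Lipschitz on the torus. Then}
\begin{equation}
\lim_{l\to\infty}l^{d(q-1)}Z_q(N,l)=\int\rho^q\,\langle V_N^{q-1}\rangle\,dx,
\qquad
\lim_{l\to\infty}S_1(N,l)=-\int\rho\,\langle\ln V_N\rangle\,dx .
\label{exact}
\end{equation}
The second formula is the case $q=1$. It may happen, as for the cat map, that some of the functions $g$ are identically integers while all the others have nonzero gradient almost everywhere. The same proof then applies, with $\theta$ uniform on the subtorus defined by those integer relations. Random polytopes like the one defining $V_N$, and the asymptotic uniformity of rounding errors, are familiar in quantization theory \cite{quant}. The case $N=0$, $q=1$ goes back to R\'enyi \cite{renyi}.

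In one dimension the average can be made explicit. The points $u$ at which some $\theta_n+A_nu$ is an integer cut the line into gaps of length at most $1$, and $V_N$ is the length of the gap containing the origin. The distance from the origin to the right end of that gap is
\[
R=\min_{0\leq n\leq N}U_n/\delta_n,
\]
where the $U_n$ are independent and uniform in $(0,1)$.

Moving the origin to $s$ changes $\theta_n$ into $\theta_n+A_ns$ modulo $1$, which preserves the distribution of $\theta$. As $s$ runs over a whole gap of length $v$, both $V_N^{q-1}$ and $qR^{q-1}$ have integral $v^q$. We average over a long interval of $s$, where the two incomplete gaps contribute a bounded amount, and find $\langle V_N^{q-1}\rangle=q\langle R^{q-1}\rangle$. In the same way $\langle\ln V_N\rangle=1+\langle\ln R\rangle$. Thus
\begin{equation}
\lim_{l\to\infty}l^{q-1}Z_q(N,l)
=q\int\rho(x)^q\Big\langle\Big[\max_{0\leq n\leq N}\frac{\delta_n(x)}{U_n}\Big]^{1-q}\Big\rangle dx .
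\label{oned}
\end{equation}
For $N=1$ and $\delta_1\geq1$ one finds $-\langle\ln V_1\rangle=\ln\delta_1+1/(2\delta_1)$. This is the expression obtained by Yano for irrational slopes.

Put $\Sigma_N=\delta_0+\cdots+\delta_N$. We have
\[
(1-s\Sigma_N)_+\leq\operatorname{Prob}(R>s)=\prod_{n=0}^N(1-s\delta_n)_+\leq e^{-s\Sigma_N}.
\]
Consequently
\begin{equation}
\langle V_N^{q-1}\rangle\ \text{ lies between }\ \Sigma_N^{1-q}\ \text{ and }\ \Gamma(q+1)\Sigma_N^{1-q},
\qquad -\langle\ln V_N\rangle\leq\ln\Sigma_N .
\label{sum}
\end{equation}
The entropy is therefore governed by the \emph{sum} of all the expansion factors, whereas Eq.~(\ref{yg}) retains only the last. On a fixed grid every iterate adds its own cuts, even when it expands very little.

Before turning to specific maps we derive three general rules on the index. None of them requires non-resonance.

\emph{Rule A. Let $q>1$ and $\rho\in L^q$. Suppose that, for some $m$ and on a set of positive probability, $A_m(x)$ has a row whose absolute values add up to more than $1$. Then $q$ is not an index.} To see this, put $\bar V(x)=\max_\theta V_m(x,\theta)$. The equality $\bar V(x)=1$ would mean that $A_m(x)$ maps a unit cube into a unit cube, so $\bar V<1$ on that set. By Eqs.~(\ref{moments}) and (\ref{local}) and Fatou's lemma,
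\[
\liminf_{l\to\infty}l^{d(q-1)}[Z_q(0,l)-Z_q(m,l)]\geq\int\rho^q(1-\bar V^{q-1})\,dx>0 .
\]
On the other hand, $l^{d(q-1)}Z_q(0,l)\leq\int\rho^qdx$. Hence, for all large $l$,
\begin{equation}
Z_q(0,l)-Z_q(m,l)\geq\kappa Z_q(0,l).
\label{saturation}
\end{equation}
Since $(q-1)S_q(N,l)\leq Z_q(0,l)$, the ratio in Eq.~(\ref{index}) is eventually at least $\kappa$, whatever $\lambda$. This contradicts Eq.~(\ref{index}) for $\lambda<\kappa$.

For the other two rules, let $\Phi$ be Lipschitz on the torus, $\rho\in L^p$ with $p>1$, and $h>0$. We use two standard facts \cite{walters}. The increments $H_1(n+1,l)-H_1(n,l)$ decrease with $n$ to a limit $h_l$, and $h_l\to h$ as $l\to\infty$. In particular,
\begin{equation}
h_l\leq\frac{S_1(N,l)}{N}\leq\frac{S_1(M,l)}{M}\qquad(N\geq M\geq1).
\label{concave}
\end{equation}

\emph{Rule B. No $q\in(0,1)$ is an index.} Jensen's inequality gives $Z_q\geq e^{(1-q)H_1}$ and $H_1(0,l)\geq d\ln l-\int\rho\ln\rho\,dx$. Combining this with Eq.~(\ref{concave}) and with the count of words, we get
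\[
\kappa\, e^{(1-q)Nh_l}\leq l^{-d(1-q)}Z_q(N,l)\leq K^{(1-q)N}.
\]
So the ratio in Eq.~(\ref{index}) tends to zero whenever $\lambda<h/\ln K$.

\emph{Rule C. Suppose that}
\begin{equation}
\liminf_{M\to\infty}\ \limsup_{l\to\infty}\frac{S_1(M,l)}{M}\leq h .
\label{ruleC}
\end{equation}
\emph{Then $S_1(N,l)/N\to h$ however $N$ and $l$ tend to infinity, and $q=1$ is an index.} This follows at once from Eq.~(\ref{concave}).

We are now ready for the Manneville map. We use the following known facts \cite{thaler,hu}. The map has a unique invariant probability density $\rho$. This density is bounded on $[\eta,1]$ for every $\eta>0$, and $\rho(x)\sim cx^{1-z}$ as $x\to0$, with $c>0$. The KS entropy is $h=\int\rho\ln\Phi'\,dx>0$. Thus $\rho\in L^p$ exactly for $p<1/(z-1)$. The map is also Lipschitz on the circle.

The map is non-resonant. On a branch of $\Phi^N$, each $\Phi^n$ with $n\leq N$ is a composition of $n$ maps of the form $x+x^z$ or $x+x^z-1$. These compositions continue analytically to the whole half-line on the right of the branch, where they behave as $x^{z^n}$ for $x\to\infty$. A nontrivial linear combination of them is therefore analytic and not constant, and its derivative has only isolated zeros.

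Equations (\ref{exact}) and (\ref{oned}) thus hold for $0<q<1/(z-1)$. Since $\delta_n\leq\delta_M$ for $n\leq M$, and $\int\rho\ln\delta_M\,dx=Mh$, Eq.~(\ref{sum}) gives
\[
\lim_{l\to\infty}S_1(M,l)\leq Mh+\ln(M+1).
\]
By Rule C the value $q=1$ is an index, and by Rule B no smaller value is.

We treat $q>1$ for a wider class of one-dimensional maps, which will be useful later. Assume that $\Phi$ is $C^1$ on an interval to the right of the origin, with $\Phi(0^+)=0$, and that as $x\to0$
\begin{equation}
\Phi'(x)-1\sim az\,x^{z-1},\qquad \rho(x)\sim c\,x^{-\sigma}.
\label{class}
\end{equation}
Here $a,c>0$, $z>1$ and $0<\sigma<1$. Assume also that $\rho(x)\leq Cx^{-\sigma}$ on all of $(0,1)$. The Manneville map has $a=1$ and $\sigma=z-1$.

Rule A, with $m=1$, excludes $1<q<1/\sigma$.

At $q=1/\sigma$ the cell $i=0,\ldots,l-1$ has probability at most $Cl^{\sigma-1}(i+1)^{-\sigma}$, so that $Z_q(0,l)\leq Cl^{1-q}\ln l$. Put $g(x)=l[\Phi(x)-x]$. Fix $x_0$ so small that on $(0,2x_0]$ we have $0<\Phi'-1<1/12$ and $g'/g\leq2z/x$, and that $\rho$ is comparable there to $x^{-\sigma}$. Let $E$ be the set of the $x\leq x_0$ at which $g(x)\geq1$ and the fractional part of $g(x)$ lies in $[1/3,2/3]$.

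The function $g$ varies by less than $1/12$ on a cell. So a cell that meets $E$ is not the first one, and on it the fractional part of $g$ stays in $(1/4,3/4)$. The label $\omega_1=\lfloor lx+g(x)\rfloor$ then takes different values on the first and on the last quarter of that cell. Hence $\mu(\mathcal C_1(x))\leq(1-\kappa)\mu(\mathcal C_0(x))$ for $x\in E$, and
\[
Z_q(0,l)-Z_q(1,l)\geq\kappa\,l^{1-q}\int_E\frac{dx}{x}
\geq\frac{\kappa}{2z}\,l^{1-q}\int_E\frac{dg}{g}\geq\kappa' l^{1-q}\ln l .
\]
The last step holds because $g(x_0)$ is proportional to $l$. This is again Eq.~(\ref{saturation}), and $q=1/\sigma$ is not an index.

For $q>1/\sigma$ the integrals in Eqs.~(\ref{yg}) and (\ref{oned}) both diverge. The entropy is then produced near the fixed point, and time and resolution must be treated together. Define
\begin{equation}
\tau=\frac{aN}{l^{z-1}},\qquad
y_i(\tau)=\big[(i+1)^{1-z}+(z-1)\tau\big]^{-1/(z-1)},
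\end{equation}
\begin{equation}
f_i(\tau)=\frac{[(i+1)^{1-\sigma}-i^{1-\sigma}]^q-[y_i(\tau)^{1-\sigma}-i^{1-\sigma}]_+^q}{(1-\sigma)^q},
\qquad F_q(\tau)=\sum_{i=0}^\infty f_i(\tau).
\label{F}
\end{equation}
We prove the following scaling law. \emph{For $q>1/\sigma$, as $N$ and $l$ tend to infinity, with no restriction on the behavior of $\tau$,}
\begin{equation}
S_q(N,l)\sim\frac{(c\,l^{\sigma-1})^q}{q-1}\,F_q(\tau).
\label{scaling}
\end{equation}

We first note some properties of $f_i$. The function $y_i^{1-\sigma}$ is decreasing and strictly convex in $\tau$. Hence $f_i$ is nondecreasing and concave, with $f_i(0)=0$, and $f_0$ and $F_q$ are strictly concave. Also $f_i\leq C(i+1)^{-q\sigma}$. Put $i_*=\max(1,\tau^{-1/z})$. For $i\geq i_*$ we have
\[
i^{1-z}-(i+1)^{1-z}\leq(z-1)i^{-z}\leq(z-1)\tau,
\]
so that $y_i(\tau)\leq i$ and the second bracket in Eq.~(\ref{F}) vanishes. It follows that $F_q(\tau)\geq\kappa\, i_*^{1-q\sigma}$.

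Now measure lengths in units of $1/l$ and probabilities in units of $cl^{\sigma-1}$. Cell $i$ becomes $[i,i+1)$, and we call $M_i$ its mass. In these units $(q-1)S_q=\sum_iD_i$, where $D_i$ is $M_i^q$ minus the sum of the $q$-th powers of the masses of the words starting with $i$. We must show that $\sum_iD_i\sim F_q(\tau)$.

Since $0\leq D_i\leq C(i+1)^{-q\sigma}$, the terms with $i\geq Ji_*$ contribute at most $CJ^{1-q\sigma}F_q(\tau)$ to either sum. This is as small a fraction as we wish if $J$ is large. It is therefore enough to prove that $D_i/f_i(\tau)\to1$ uniformly for $i<Ji_*$, with $J$ fixed. Note that
\[
i_*/l=\max\{1/l,(aNl)^{-1/z}\}\to0 .
\]
So all these cells lie where Eq.~(\ref{class}) applies, and on them the density is $\tilde\rho(y)=y^{-\sigma}(1+o(1))$, uniformly.

Let $\psi$ be the inverse of $\Phi$ near the origin, and put $e_n=l\,\psi^n((i+1)/l)$. The points of cell $i$ below $e_N$ produce the constant word $ii\ldots i$, and we call $P_i$ their mass. The points of the cell lying in $[e_n,e_{n-1})$ first leave it at time $n$. Every other word therefore comes from a single one of these intervals, with $1\leq n\leq N$. Their lengths satisfy
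\[
e_{n-1}-e_n\leq Cl^{1-z}(i+1)^z\leq C_J\max\{l^{1-z},1/N\}\to0 .
\]
A subinterval of cell $i$ of length $\ell$ has mass at most $C\ell^{1-\sigma}M_i$. Each non-constant word thus has mass $o(1)M_i$. The sum of the $q$-th powers of these masses is at most
\[
o(1)\,M_i^{q-1}(M_i-P_i)\leq o(1)\,(M_i^q-P_i^q).
\]
Hence $D_i\sim M_i^q-P_i^q$.

Next, Eq.~(\ref{class}) gives $\psi(x)^{1-z}-x^{1-z}\to a(z-1)$ as $x\to0$. Summing along the $N$ preimages, we get $e_N=y_i(\tau')$ with $\tau'/\tau\to1$, uniformly in $i$. Therefore
\[
M_i^q-P_i^q=q\int_{\max(i,e_N)}^{i+1}\Big[\int_i^y\tilde\rho\Big]^{q-1}\tilde\rho(y)\,dy\sim f_i(\tau').
\]
By concavity and monotonicity, $f_i(\tau')/f_i(\tau)$ lies between $1$ and $\tau'/\tau$. This completes the proof of Eq.~(\ref{scaling}).

Let us examine $F_q$ at small $\tau$. Since $dy_i/d\tau=-y_i^z$, we have $f_i'(0)\sim q\,i^{z-q\sigma}$ for large $i$. Concavity then gives
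\[
f_i(\tau)\leq C(i+1)^{-q\sigma}\min\{1,\tau(i+1)^z\}.
\]
As $i\to\infty$ with $\tau i^z$ bounded, we have $i+1-y_i\sim\tau i^z$, and so
\[
f_i(\tau)\sim i^{-q\sigma}\big[1-(1-\tau i^z)_+^q\big].
\]
Put $\gamma=(q\sigma-1)/z$. There are three cases.

If $\gamma>1$, the series $F_q'(0)=\sum_if_i'(0)$ converges, and monotone convergence applies to $F_q(\tau)/\tau$.

If $\gamma<1$, then $\tau^{-\gamma}F_q(\tau)$ is a dominated Riemann sum in the variable $s=i\tau^{1/z}$. It tends to $\int_0^\infty s^{-q\sigma}[1-(1-s^z)_+^q]\,ds$, which an integration by parts reduces to a beta function $B$.

If $\gamma=1$, the large $i$ below $\eta\tau^{-1/z}$ contribute $q\tau/i$ each, up to a relative error $O(\eta^z)+o(1)$. For fixed $\eta$, the remaining terms add up to $O(\tau)$.

In conclusion, as $\tau\to0$,
\begin{equation}
F_q(\tau)\sim
\begin{cases}
\dfrac{q\,B(1-\gamma,q)}{q\sigma-1}\,\tau^\gamma, & 1/\sigma<q<(z+1)/\sigma,\\[2ex]
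\dfrac qz\,\tau\ln(1/\tau), & q=(z+1)/\sigma,\\[2ex]
F_q'(0)\,\tau, & q>(z+1)/\sigma .
\end{cases}
\label{regimes}
\end{equation}
At the other extreme, for $\tau\geq1/(z-1)$ only $f_0$ still varies, and
\begin{equation}
F_q(\infty)-F_q(\tau)=(1-\sigma)^{-q}\,[1+(z-1)\tau]^{-q(1-\sigma)/(z-1)} .
\label{tail}
\end{equation}

We can now evaluate the ratio in Eq.~(\ref{index}), passing to a subsequence along which $\tau$ has a limit $\tau_0\in[0,\infty]$. If $\tau_0=0$, the ratio tends to $\lambda^{\min(1,\gamma)}$. If $0<\tau_0<\infty$, it tends to $F_q(\lambda\tau_0)/F_q(\tau_0)$, which exceeds $\lambda$ by strict concavity. If $\tau_0=\infty$, it tends to $1$. Hence, \emph{for the maps of Eq.~(\ref{class}), a value $q>1$ is an index if and only if $q\geq(z+1)/\sigma$ and $N/l_N^{z-1}\to0$.} Setting $\sigma=z-1$ completes the proof of (II).

Let us compare this with the earlier predictions. A linear regime with $q>1$ does exist at equilibrium, contrary to the expectation of Refs.~\cite{MFG,IG}, although its slope depends on the cell size. It is temporary, as Ref.~\cite{YG} anticipated, and Eqs.~(\ref{scaling}) and (\ref{tail}) give the exact law of its decay. However, its lifetime is $l^{z-1}$, the time scale for leaving the cells nearest to the fixed point, and not the mean laminar time. Nor does the index relax continuously, since no value between $1$ and $Q$ ever satisfies Eq.~(\ref{index}). In particular $2-1/z<3/2$ never does, because $Q>3$. For $z=3/2$, for instance, $Q=5$ rather than $4/3$.

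The value $2-1/z$ is not recovered by keeping Eq.~(\ref{yg}). If $2^zNx^{z-1}\leq1$, the trajectory of $x$ stays below $2x$ for $N$ steps, and
\begin{equation}
\ln\delta_N(x)\leq zN(2x)^{z-1}.
\label{laminar}
\end{equation}
Thus $1-\delta_N^{1-q}\leq C(Nx^{z-1})^{1/2}$ for all $x$. For $1<q\leq3/2$ the entropy production predicted by Eq.~(\ref{yg}), which is proportional to $\int\rho^q(1-\delta_N^{1-q})dx$, is then only $O(N^{1/2})$.

Equation (\ref{laminar}) also shows that the difference between Eqs.~(\ref{yg}) and (\ref{oned}) is more than a constant factor. Let $\alpha=1/(z-1)$ and $(1+\alpha)/2<q<\alpha$. The interval $2^zNx^{z-1}\leq1$ contributes at least $\kappa N^{q-\alpha}$ to the integral in Eq.~(\ref{yg}). The exact limit is at most $CN^{1-q}$, by Eq.~(\ref{sum}) and $\Sigma_N\geq N$, and this is smaller by a power of $N$.

The threshold $Q$ depends on the grid as well as on the map. Partition the Manneville map at the points $(i/l)^b$, with $b>0$. In the coordinate $w=x^{1/b}$ this grid is uniform. Near the origin the map becomes $w(1+w^{b(z-1)})^{1/b}$, and the density becomes $bw^{b-1}\rho(w^b)$. For $b<1/(2-z)$, Eq.~(\ref{class}) holds with $z$ replaced by $1+b(z-1)$, and with $\sigma=1-b(2-z)$. The indices above $1$ are therefore the values
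\begin{equation}
q\geq Q_b=\frac{2+b(z-1)}{1-b(2-z)},
\end{equation}
and they occur exactly when $N/l^{b(z-1)}\to0$. As $b$ varies, $Q_b$ takes every value in $(2,\infty)$ for one and the same map. For $b\geq1/(2-z)$ the new density is bounded, and Rule A leaves no index above $1$.

We finally return to Hamiltonian systems and prove (III). Let $\Phi$ be a $C^2$ diffeomorphism of the torus with $\rho=1$ and $h>0$. We do not assume ergodicity, and islands of stability are allowed; examples are given in Ref.~\cite{przytycki}. Pesin's formula \cite{pesin} states that
\[
h=\int\sum_j(\chi_j)_+\,dx,
\]
where the $\chi_j(x)$ are the Lyapunov exponents. So $A_m(x)$ is unbounded in $m$ on a set of positive volume, and Rule A excludes every $q>1$. Rule B excludes every $q<1$.

It remains to check Eq.~(\ref{ruleC}), by an argument in the spirit of Ruelle's entropy inequality \cite{ruelle}. Let
\[
W_M(x)=\operatorname{vol}\{u:\ |A_n(x)u|_\infty<1\ \text{ for }0\leq n\leq M\}.
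\]
Then $W_M\geq L^{-dM}$, where $L\geq1$ bounds the derivative of $\Phi$. Let $r(x)$ be the smallest distance from an integer of the $d(M+1)$ coordinates of $lx,\ldots,l\Phi^M(x)$. By the definition of $V_M$,
\[
V_M(x,\theta^l(x))\geq r^dW_M .
\]
Each of those coordinates is uniform modulo $1$, so that $\operatorname{vol}(r<t)\leq2d(M+1)t$. It follows that $\ln V_M(x,\theta^l(x))$ is uniformly integrable in $l$, and that $-\int\ln r\,dx\leq1+\ln[2d(M+1)]$. By Eq.~(\ref{local}), $\ln Y_M-\ln V_M$ tends to zero in measure. Both terms are uniformly integrable, so it tends to zero in $L^1$. Therefore
\[
\limsup_{l\to\infty}S_1(M,l)\leq-\int\ln W_M\,dx+d\,\{1+\ln[2d(M+1)]\}.
\]

By the theorem of Oseledets \cite{walters}, almost every $x$ has a basis $v_1,\ldots,v_d$ such that, for each $\eta>0$,
\[
|A_n(x)v_j|_\infty\leq C_{x,\eta}\,e^{n(\chi_j+\eta)}\qquad\text{for all }n\geq0 .
\]
The set defining $W_M$ then contains all the vectors $\sum_jt_jv_j$ with $|t_j|<e^{-M[(\chi_j)_++\eta]}/(dC_{x,\eta})$. Hence
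\[
\limsup_{M\to\infty}\Big(-\frac1M\ln W_M\Big)\leq\sum_j(\chi_j)_+ .
\]
The quantity in parentheses is at most $d\ln L$. Fatou's lemma and Pesin's formula thus give Eq.~(\ref{ruleC}), and (III) is proved.

Rule A needs no bound on the derivative. It therefore also applies to the collision map of a billiard, whose invariant density is bounded. If that map is $C^1$ off a closed null set and has a positive Lyapunov exponent on a set of positive measure, then no $q>1$ is an index.

Our results are asymptotic and concern a fixed map. They do not exclude approximately linear fits over short windows. The classification also does not cover systems with $h=0$, or the Manneville map with $z\geq2$, which has no invariant probability density. Within these limits, they settle the proposal made in Ref.~\cite{YG} in reply to Zaslavsky. Long memory alone does not give the KST entropy an index above $1$. The transient found in the Manneville map requires an invariant density that is singular in the coordinates defining the cells. The Liouville density has no such singularity, and for smooth chaotic Hamiltonian maps of the torus the index is $1$ at every joint scale of time and resolution, however sticky the islands may be.

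\begin{thebibliography}{99}
\bibitem{zaslavsky} G. M. Zaslavsky, \emph{Physics of Chaos in Hamiltonian Systems} (Imperial College Press, London, 1998).
\bibitem{YG} J. Yang and P. Grigolini, \emph{On the time evolution of the entropic index}, arXiv:cond-mat/9906291.
\bibitem{TPZ} C. Tsallis, A. R. Plastino and W.-M. Zheng, Chaos, Solitons and Fractals \textbf{8}, 885 (1997).
\bibitem{tsallis} C. Tsallis, J. Stat. Phys. \textbf{52}, 479 (1988).
\bibitem{PS} K. Pawelzik and H. G. Schuster, Phys. Rev. A \textbf{35}, 481 (1987).
\bibitem{manneville} P. Manneville, J. Phys. (Paris) \textbf{41}, 1235 (1980).
\bibitem{MFG} S. Montangero, L. Fronzoni and P. Grigolini, \emph{The non-extensive version of the Kolmogorov-Sinai entropy at work}, arXiv:cond-mat/9911412.
\bibitem{IG} M. Ignaccolo and P. Grigolini, \emph{A non-extensive approach to the time evolution of Lyapunov coefficients}, arXiv:cond-mat/0004155.
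\bibitem{GW} P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA \textbf{85}, 4591 (1988).
\bibitem{TV} F. Takens and E. Verbitskiy, Nonlinearity \textbf{11}, 771 (1998).
\bibitem{falniowski} F. Falniowski, \emph{On the connections of generalized entropies with Shannon and Kolmogorov-Sinai entropies}, arXiv:1302.6403.
\bibitem{beijeren} H. van Beijeren, \emph{Generalized dynamical entropies in weakly chaotic systems}, arXiv:nlin/0304056.
\bibitem{yano} K. Yano, \emph{Entropy of random chaotic interval map with noise which causes coarse-graining}, arXiv:1205.1848.
\bibitem{quant} D. Jim\'enez, L. Wang and Y. Wang, SIAM J. Math. Anal. \textbf{38}, 2042 (2007); V. K. Goyal, \emph{Scalar quantization with random thresholds}, arXiv:1105.2062; A. M. Powell and J. T. Whitehouse, \emph{Error bounds for consistent reconstruction: random polytopes and coverage processes}, arXiv:1405.7094.
\bibitem{renyi} A. R\'enyi, Acta Math. Acad. Sci. Hungar. \textbf{10}, 193 (1959).
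\bibitem{walters} P. Walters, \emph{An Introduction to Ergodic Theory} (Springer, New York, 1982), Chaps. 4, 8 and 10.
\bibitem{thaler} M. Thaler, Israel J. Math. \textbf{37}, 303 (1980); \textbf{46}, 67 (1983).
\bibitem{hu} H. Hu, Ergodic Theory Dynam. Systems \textbf{24}, 495 (2004).
\bibitem{przytycki} F. Przytycki, Ergodic Theory Dynam. Systems \textbf{2}, 439 (1982).
\bibitem{pesin} Ya. B. Pesin, Russian Math. Surveys \textbf{32}(4), 55 (1977).
\bibitem{ruelle} D. Ruelle, Bol. Soc. Brasil. Mat. \textbf{9}, 83 (1978).
\end{thebibliography}

\end{document}
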